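# A short proof of the $D_\hbar$-module mirror theorem for flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chow proved that the equivariant quantum connection of every flag variety $G/P$ is isomorphic to the Brieskorn lattice of Rietsch's mirror. We give a short proof of the full theorem. We show that a graded connection with the classical limit of $G/P$ is determined by the Gamma factors of its shift operators. On the mirror side, the classical limit comes from Kostant's slice theorem and the Gamma factors from one torus chart. The proof does not use the affine Grassmannian, geometric Satake, Peterson's theorems or the quantum Chevalley formula.

## 1. Introduction

### 1.1. The theorem

Let $G$ be a simple, simply connected complex group, and let $T\subset B\subset P\neq G$ be a maximal torus, a Borel subgroup and a parabolic subgroup. (The case $P=G$ is trivial.) Write $W$ for the Weyl group, $\Delta^+$ for the positive roots, and $\alpha_i,\omega_i$ $(i\in I)$ for the simple roots and fundamental weights. Let $I_P$, $\Delta_P^+$, $W_P$ be the data of the Levi factor of $P$, and put $J=I\setminus I_P$. The longest elements of $W$ and $W_P$ are $w_0$ and $w_P$. Let $Q^\vee\subset\Lambda$ be the coroot and coweight lattices.

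The Lie algebra $\mathfrak t^\vee$ of the dual torus contains the weights of $G$. Put
$$S=\operatorname{Sym}(\mathfrak t^\vee)[\hbar]=H^*_{T\times\mathbb G_m}(\mathrm{pt}),\qquad K=\operatorname{Frac}S .$$
We view $S$ as the polynomial functions of $h\in(\mathfrak t^\vee)^*$ and $\hbar$. For $\lambda\in\Lambda$, let $\tau_\lambda$ be the substitution $h\mapsto h-\hbar\lambda$.

Let $q=(q_i)_{i\in J}$, $\theta_i=q_i\,\partial/\partial q_i$ and $q^\lambda=\prod_{i\in J}q_i^{\langle\omega_i,\lambda\rangle}$. All degrees are half the cohomological ones. Thus $\hbar$ and $\mathfrak t^\vee$ have degree $1$, and
$$\deg q_i=\sum_{\beta\in\Delta^+\setminus\Delta_P^+}\langle\beta,\alpha_i^\vee\rangle\ \ge 2 .$$

**The A-model.** Let $H=H^*_{T\times\mathbb G_m}(G/P)$, with $\mathbb G_m$ acting trivially, and let $c_i=c_1(G\times^P\mathbb C_{-\omega_i})$ for $i\in J$. At the fixed point $v\in W/W_P$ we have $c_i|_v=-v\omega_i$. The quantum connection on $\mathcal A=H[q]$ is
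$$\nabla_i=\hbar\theta_i+c_i\star .$$
The shift operator $\mathbb S_\lambda$ counts sections of the $G/P$-bundle over $\mathbb P^1$ with clutching function $\lambda$. It is the operator of [I, Definition 3.9], multiplied by a monomial so that the constant section through $v$ has weight $q^{v^{-1}\lambda}$. This is the normalization of [C1].

**The B-model.** Let $G^\vee$ be the dual group, with Borel subgroup $B^\vee=UT^\vee$, opposite unipotent subgroup $U_-$, and a pinning with root subgroups $x_i,y_i$. Put $\dot s_i=y_i(-1)x_i(1)y_i(-1)$, and define $\dot w$ using reduced words. Let $\chi$ be the character of $\mathfrak n_-=\operatorname{Lie}U_-$ that equals $1$ on each $f_i=y_i'(0)$. We also write $\chi$ for the corresponding homomorphism $U_-\to\mathbb C$. Let $Z\subset T^\vee$ be the centre of the Levi subgroup of type $I_P$, with coordinates $q_i=\alpha_i^\vee(t)$. Rietsch's mirror [R1], in the conventions of [C1], is
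$$X=\{(g,t)\in B^\vee\times Z:\ g=u_1(\dot w_P\dot w_0)^{-1}t\,u_2\ \text{ for some }u_1,u_2\in U_-\}.$$
It carries the superpotential $\mathcal F=\chi(u_1)+\chi(u_2)$ and the map $p:X\to T^\vee$ defined by $g\in Up$.

The map $g\mapsto gP^\vee_-$ identifies every fibre of $X\to Z$ with one open subset of $G^\vee/P^\vee_-$. The fibrewise volume form $\mathrm{vol}$ is the nowhere vanishing top form on this subset with a simple pole along each boundary divisor [KLS, Lemma 5.4]. It is unique up to a scalar.

Put $\mathcal E=e^{\mathcal F/\hbar}p^{-h/\hbar}$. Symbols of this kind may be read as multivalued functions for $\hbar\ne0$. The resulting operators are polynomial in $h$ and $\hbar$. The Brieskorn lattice is
$$\mathcal B=\operatorname{coker}\Big(\mathcal E^{-1}\circ\hbar d\circ\mathcal E:\ S\otimes\Omega^{\mathrm{top}-1}(X/Z)\longrightarrow S\otimes\Omega^{\mathrm{top}}(X/Z)\Big).$$
Its Gauss–Manin connection and shift operators are
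$$\nabla_i=\mathcal E^{-1}\circ\hbar\mathcal L_{\tilde\theta_i}\circ\mathcal E,\qquad \mathbb S_\lambda=\mathcal E^{-1}\circ\tau_\lambda\circ\mathcal E=p^\lambda\tau_\lambda\quad(\lambda\in Q^\vee),$$
where $\mathcal L$ is the Lie derivative and $\tilde\theta_i$ is any lift of $\theta_i$. These operators visibly commute.

The grading comes from conjugating $g$ by the cocharacter $\rho=\sum_{i\in I}\omega_i$. Then $\mathcal F$ has degree $1$, $p$ has degree $0$, and $q_i$ has the degree above. The map $f\mapsto[f\,\mathrm{vol}]$ identifies the Jacobi ring $\mathrm{Jac}$ with $\mathcal B/\hbar\mathcal B$.

**Theorem 1** (Chow [C1, Theorem 1.2]). *There is an $S[q^{\pm1}]$-linear map $\Phi:\mathcal B\to\mathcal A[q^{-1}]$ such that:*

1. *$\Phi$ is bijective;*
2. *$\Phi$ commutes with every $\nabla_i$, that is, it is $D_{\hbar,Z}$-linear;*
3. *$\Phi[\mathrm{vol}]=1$;*
4. *modulo $\hbar$, $\Phi$ is a ring isomorphism $\mathrm{Jac}\to QH_T^*(G/P)[q^{-1}]$;*
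5. *$\Phi$ commutes with $\mathbb S_\lambda$ for every $\lambda\in Q^\vee$;*
6. *$\Phi$ is graded.*

*Every $S[q^{\pm1}]$-linear map satisfying (3) and (5) equals $\Phi$.*

### 1.2. Earlier work and what is new

Rietsch [R1] constructed the mirror, extending Givental's construction for complete flags in type A [G2]. Injective maps of $D_\hbar$-modules were found for quadrics [PR, PRW] and Grassmannians [MR]. Lam and Templier [LT] proved the isomorphism for minuscule flag varieties, using results from the geometric Langlands program.

To my knowledge, Chow's is the only previous proof for all $G/P$. It uses:

- the Bezrukavnikov–Finkelberg isomorphism [BF], which rests on derived geometric Satake;
- the Yun–Zhu isomorphism [YZ] and Mirković–Vilonen cycles;
- non-abelian shift operators [GMP] and a loop-equivariant form of the Peterson–Lam–Shimozono theorem [LS];
- Peterson's presentation of $QH_T^*(G/P)$, proved in the separate paper [C2].

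The Peterson–Lam–Shimozono theorem has since received new proofs [CCL, CCCL], which concern only the A-side. Theorem 1 is used as an input in [C3, HLYZZ].

The new result here is a proof of Theorem 1 that uses none of these tools and no result of [C1]. It has two parts.

- A rigidity theorem (Theorem 4) characterizes the quantum connection by its value at $q=0$ and the Gamma factors of its shift operators.
- Sections 3–5 show that $\mathcal B$ satisfies this characterization. They also describe $\mathcal A$, without inverting $q$, as a Whittaker reduction.

We quote two theorems, both stated below. One is Iritani's localization formula for shift operators, which holds for any smooth projective variety with a torus action (Proposition 3). The other is Kostant's slice theorem (Section 4). Otherwise we use textbook facts: the Bruhat decomposition, the Poincaré–Birkhoff–Witt (PBW) theorem, the Harish-Chandra isomorphism, and the Borel presentation and localization theorem for $H$.

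Several ideas have precedents. Iritani [I] recovered the toric mirror theorem from shift operators. The analysis of poles in Section 2 is in the spirit of Givental's uniqueness argument [G1]. Reading a mirror integral as a pairing of Whittaker vectors goes back to [GKLO, R2] for $G/B$. For parabolic versions see [GLO, T] and [C1, §7]. The chart in Section 3 is Lusztig's [Lu], and its volume form appears in [R1, La].

## 2. Rigidity

Fix $m\geq1$ with $m\Lambda\subset Q^\vee$. Put $\widetilde S=S[q^{\pm1/m}]$ and $\widetilde K=K[[q^{1/m}]][q^{-1}]$. For an $S[q]$-module $M$, put $\widetilde M=\widetilde S\otimes_{S[q]}M$.

**Definition.** A *$G/P$-connection* is a finitely generated graded free $S[q]$-module $M$ equipped with:

- commuting $S$-linear operators $\nabla_i$ $(i\in J)$ of degree $1$ such that $\nabla_i(fy)=\hbar\theta_i(f)y+f\nabla_iy$;
- a graded $S$-linear isomorphism $M/(q)M\cong H$ under which $\nabla_i$ becomes multiplication by $c_i$.

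Lifting a homogeneous basis identifies $M$ with $H[q]$. Put $\theta=\sum\theta_i$, $c=\sum c_i$, $\varpi=\sum_{i\in J}\omega_i$ and $|d|=\sum d_i$. Then
$$\nabla:=\sum_i\nabla_i=\hbar\theta+c+\sum_{d\ne0}A_dq^d,\qquad A_d\in\operatorname{End}_S(H).$$
The operator $c$ is diagonal in the fixed-point basis of $H\otimes_SK$, and its eigenvalues $-v\varpi$ are distinct.

A matrix of series in $q$ is *regular* at a prime $\pi\in S$ if all its coefficients lie in the local ring $S_{(\pi)}$. Matrices are taken in an $S$-basis of $H$.

**Lemma 2.** *There is a unique series $L=1+\sum_{d\neq0}L_dq^d$, with $L_d\in\operatorname{End}_K(H\otimes_SK)$, such that $L\nabla_i=(\hbar\theta_i+c_i)L$ for all $i$. It has degree $0$. Put $\ell_v(y)=L(y)|_v$.*

*(a) The poles of $\ell_v$ lie among the primes*
$$n\hbar-(v\varpi-v'\varpi),\qquad n\in\mathbb Z_{>0},\ v'\in W/W_P. \tag{2.1}$$
*The poles of $L$ lie among these primes, with $v$ also varying.*

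*(b) Every $\widetilde S$-linear map $\ell:\widetilde M\to\widetilde K$ with $\ell\nabla_i=(\hbar\theta_i-v\omega_i)\ell$ for all $i$ is a $K$-multiple of $\ell_v$.*

*Proof.* The equation $L\nabla=(\hbar\theta+c)L$ reads
$$(\hbar|d|+\operatorname{ad}c)L_d=\sum_{d'\ne0}L_{d-d'}A_{d'}.$$
For $d\neq 0$ the operator on the left is invertible over $K$, and its determinant is a product of factors (2.1). This gives a unique solution $L$, which is homogeneous and has the stated poles. Restricting the equation to $v$ gives a recursion for $\ell_v$ in which one inverts only $\hbar|d|-v\varpi-c$. This proves (a).

The series $L\nabla_iL^{-1}-\hbar\theta_i-c_i$ has no constant term and commutes with $\hbar\theta+c$. Its coefficient of $q^d$ is killed by $\hbar|d|+\operatorname{ad}c$, so the series vanishes.

For (b), write $\ell=\sum f_{v'}\ell_{v'}$ with $f_{v'}\in\widetilde K$. Then $\hbar\theta_if_{v'}=(v\omega_i-v'\omega_i)f_{v'}$ for all $i$. Hence $f_v\in K$, and $f_{v'}=0$ for $v'\ne v$. ∎

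Define $[x]_n$ for $n\in\mathbb Z$ by $[x]_0=1$ and $[x]_{n+1}=(x-n\hbar)[x]_n$. Then
$$[x]_{n+n'}=[x]_n\,[x-n\hbar]_{n'}. \tag{2.2}$$
Taking the product over the tangent weights of $G/P$ at $v$, put
$$\gamma_{v,\lambda}=\prod_{x\in-v(\Delta^+\setminus\Delta_P^+)}[x]_{\langle x,\lambda\rangle}.$$

**Definition.** A *shift structure* on $M$ is a family of operators $\mathbb S_\lambda$ $(\lambda\in\Lambda)$ on $\widetilde M$ such that
$$\ell_v\circ\mathbb S_\lambda=q^{v^{-1}\lambda}\,\gamma_{v,\lambda}\;\tau_\lambda\circ\ell_v\qquad\text{for all }v. \tag{2.3}$$

The $\ell_v$ are jointly injective. So (2.3) and (2.2) imply that $\mathbb S_\lambda$ is $\tau_\lambda$-semilinear and that $\mathbb S_\lambda\mathbb S_\mu=\mathbb S_{\lambda+\mu}$, $\mathbb S_0=1$.

**Proposition 3** (Iritani [I, Theorem 3.14]). *The shift operators of the $G/P$-connection $\mathcal A$ satisfy (2.3).*

To match notation, apply Iritani's theorem to the action of the adjoint torus, whose cocharacter lattice is $\Lambda$. His fundamental solution at the origin is $L$, by the divisor equation and the uniqueness in Lemma 2. The factor in [I, Definition 3.13] is $\gamma_{v,\lambda}$ times the monomial of the constant section through $v$. His operators act on $H[[q]]$ without localization in $S$. They are homogeneous, so they are polynomial in $q$.

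**Theorem 4** (Rigidity). *Let $M$ and $M'$ be $G/P$-connections with shift structures. There is a graded $S[q]$-linear isomorphism $\Phi:M\to M'$ that is the identity modulo $(q)$ and commutes with all $\nabla_i$ and $\mathbb S_\lambda$.*

*Proof.* Put $\Phi=(L')^{-1}L=1+\sum_{d\neq 0}\Phi_dq^d$. It has degree $0$ and commutes with the $\nabla_i$. By (2.3), it also commutes with the $\mathbb S_\lambda$. We show that $\Phi$ is regular at every prime $\pi$ of $S$.

*Step 1: $\pi=\alpha+n\hbar$, where $\alpha$ is a root and $n\in\mathbb Z$.* By Lemma 2(a), $L$ and $L'$ are regular at $\alpha$. Since $L'\equiv 1$ modulo $(q)$, the series $\Phi$ is regular at $\alpha$ too.

As $\langle\alpha,\Lambda\rangle=\mathbb Z$, we can choose $\lambda$ with $\tau_\lambda\alpha=\pi$. Write $\mathbb S_\lambda=\Sigma_\lambda\circ\tau_\lambda$, where $\Sigma_\lambda$ is a matrix over $\widetilde S$, and likewise for $M'$. Then
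$$\Phi=\mathbb S'_\lambda\,\Phi\,\mathbb S_{-\lambda}=\Sigma'_\lambda\cdot\tau_\lambda(\Phi)\cdot\tau_\lambda(\Sigma_{-\lambda}),$$
and the right side is regular at $\pi$.

*Step 2: $\pi$ is not proportional to $\hbar$ or to a prime of Step 1.* We claim that each $\ell_v$ is regular at $\pi$. By Lemma 2(a), we may assume that $\pi=n\hbar-x$ with $x=v\varpi-v'\varpi\neq0$. Choose $\lambda$ so that $\tau_\lambda\pi=n'\hbar-x$ with $n'<0$.

All nonzero vectors $v\varpi-v''\varpi$ have positive inner product with $v\varpi$, for a $W$-invariant inner product. Hence $\tau_\lambda\pi$ is not proportional to any prime in (2.1), and $\ell_v$ is regular at $\tau_\lambda\pi$. Also $\gamma_{v,\lambda}$ is a unit at $\tau_\lambda\pi$. By (2.3), $\tau_\lambda\circ\ell_v$ is regular at $\tau_\lambda\pi$. This proves the claim.

Restriction to the fixed points is an isomorphism over $S_{(\pi)}$. So $L$ is regular at $\pi$. The same holds for $L'$, and hence for $\Phi$.

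*Step 3: $\pi=\hbar$.* We now know that $\Phi_d\in\operatorname{End}_S(H)[\hbar^{-1}]$. Suppose some $\Phi_d$ has a pole, and take $|d|$ minimal. The equation $\nabla'\Phi=\Phi\nabla$ shows that
$$\hbar|d|\,\Phi_d+[c,\Phi_d]\ \text{ has no pole}. \tag{2.4}$$
Write $\Phi_d=\hbar^{-k}F+\hbar^{1-k}F'+\cdots$, where $k\ge1$ and $F\neq0$ is an endomorphism of $H_T^*(G/P)$. By (2.4), $[c,F]=0$. So $F$ is diagonal in the fixed-point basis.

If $k\ge2$, then (2.4) also gives $|d|F+[c,F']=0$. The commutator has zero diagonal, so $F=0$.

If $k=1$, then $F$ has degree $1-\deg q^d<0$, so $F(1)=0$. The diagonal entries of $F$ are the restrictions $F(1)|_v$, so again $F=0$. Both cases are contradictions.

Thus each $\Phi_d$ lies in $\operatorname{End}_S(H)$. It has degree $-\deg q^d$, so it vanishes for large $|d|$. Hence $\Phi$ maps $M$ to $M'$, and it is an isomorphism by the graded Nakayama lemma. ∎

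## 3. Coordinates on the mirror, and one solution

Let $\mathsf G$ be the simply connected cover of $G^\vee$, with Borel subgroup $\mathsf B=\mathsf TU$ and Lie algebra $\mathfrak g=\mathfrak n_-\oplus\mathfrak t^\vee\oplus\mathfrak n$. The character lattice of $\mathsf T$ is $\Lambda$. Let $\varrho\in\Lambda$ be half the sum of the positive roots of $\mathsf G$. A root $\beta$ of $G$ gives a cocharacter $a\mapsto a^\beta$ of $\mathsf T$.

Put $\sigma=w_0w_P$. The element $\dot\sigma\in\mathsf G$ maps to $(\dot w_P\dot w_0)^{-1}\in G^\vee$, because $\dot\sigma\dot w_P=\dot w_0$ and $\dot w_0^2$ is central. Let $\mathfrak l\subset\mathfrak g$ be the standard Levi subalgebra with simple roots $\sigma\alpha_j^\vee$ $(j\in I_P)$. Then
$$U':=\dot\sigma U_-\dot\sigma^{-1}=V\ltimes R,\qquad V=U'\cap U_-,\quad R=U'\cap U .$$
Here $\mathfrak v=\operatorname{Lie}V$ equals $\mathfrak l\cap\mathfrak n_-$, and $\mathfrak r=\operatorname{Lie}R$ is the nilradical of $\mathfrak l+\mathfrak n$.

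Let $\chi_q=\chi\circ\operatorname{Ad}(t^{-1})$. It equals $q_i$ on $f_i$ for $i\in J$, and $1$ on $f_j$ for $j\in I_P$. Let $\chi'=\chi_q\circ\operatorname{Ad}(\dot\sigma^{-1})$, a character of $\mathfrak v\oplus\mathfrak r$. On $\mathfrak r$ it is linear in $q$. On $\mathfrak v$ it equals $\chi$, because $\operatorname{Ad}(\dot\sigma)f_j=f_k$ whenever $\sigma\alpha_j=\alpha_k$ [Sp, §9.3].

For $g\in\dot\sigma U_-\mathsf B$, define $\nu(g)\in U_-$ and $\delta(g)\in\mathsf T$ by
$$\dot\sigma^{-1}g\in\nu(g)\,\delta(g)\,U .$$
The function $\delta$ is left $U'$-invariant. Identify $U_-$ with the big cell of $\mathsf G/\mathsf B$, and let $\Omega=U_-\cap\dot\sigma U_-\mathsf B$.

The function $\delta^\varrho$ is the product of the fundamental principal minors of $\dot\sigma^{-1}u$. So it is a polynomial on $U_-$ and a reduced equation of $U_-\setminus\Omega$. The group $U'$ acts simply transitively on $\dot\sigma U_-\mathsf B/\mathsf B$, and $\Omega$ is $V$-stable. Therefore
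$$\Omega=V\times\Omega_0,\qquad \Omega_0=\Omega\cap C_\sigma,$$
where $C_\sigma=R\dot\sigma\mathsf B/\mathsf B$ is the Schubert cell.

For $(g,t)\in X$, put $u=u_1^{-1}$. It is well defined up to left multiplication by $V$, and in $G^\vee$ we have $\dot\sigma^{-1}u=(tu_2t^{-1})\,tg^{-1}$. Uniqueness of the Gauss decomposition gives
$$X\cong(V\backslash\Omega)\times Z=\Omega_0\times Z,\qquad \mathcal F=-\chi(u)+\chi_q(\nu),\qquad p=t\delta^{-1}. \tag{3.1}$$

The map $Vu\mapsto u^{-1}\dot\sigma P_-^\vee$ identifies the affine space $V\backslash U_-$ with the open Schubert cell of $G^\vee/P^\vee_-$. By the definition of $\mathrm{vol}$, the form $\delta^\varrho\,\mathrm{vol}$ extends to a nowhere vanishing form on this affine space. So, for suitable invariant top forms $du$ on $U_-$ and $dV$ on $V$,
$$dV\wedge\mathrm{vol}=\delta^{-\varrho}\,du. \tag{3.2}$$

By (3.1), the formula $\mathbb S_\lambda=q^\lambda\delta^{-\lambda}\tau_\lambda$ extends the shift operators to an action of all of $\Lambda$ on $\widetilde{\mathcal B}$. This action has degree $0$ and commutes with the $\nabla_i$.

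We will identify top forms on open subsets of $\mathsf G/\mathsf B$ with functions on $\mathsf G$ satisfying $f(gb)=b^{-2\varrho}f(g)$. This identification is $\mathsf G$-equivariant, and $du$ corresponds to the function equal to $1$ on $U_-$.

**Lemma 5.** *Let $N=\dim G/P$. There are a map $(\mathbb C^\times)^N\to\Omega_0$ and an enumeration $\beta_1,\dots,\beta_N$ of $\Delta^+\setminus\Delta_P^+$ such that, after pullback,*
$$\delta=\prod_ka_k^{\beta_k},\qquad \mathcal F=\sum_ka_k+\sum_{i\in J}q_iP_i(a),\qquad \mathrm{vol}=\mathrm{const}\cdot\bigwedge_k\frac{da_k}{a_k}.$$
*Here the $P_i$ are Laurent polynomials and the constant is nonzero. In particular, $\mathrm{vol}$ has degree $0$.*

*Proof.* Choose a reduced word $\sigma=s_{i_1}\cdots s_{i_N}$. The roots $\beta_k=s_{i_N}\cdots s_{i_{k+1}}\alpha_{i_k}$ enumerate $\Delta^+\setminus\Delta_P^+$. Put $u(a)=y_{i_1}(-a_1)\cdots y_{i_N}(-a_N)$. A computation in $SL_2$ gives
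$$y_i(-a)=x_i(-1/a)\;\dot s_i\;a^{\alpha_i}\,x_i(-1/a). \tag{3.3}$$
Since the word is reduced, $u(a)$ lies in
$$U\dot\sigma\prod_k a_k^{\beta_k}\,U=R\,\dot\sigma\prod_k a_k^{\beta_k}\,U .$$
Thus $u(a)\in\Omega_0$, and $\delta$ is as stated. Also $\nu\in\dot\sigma^{-1}R\dot\sigma$, where $\chi_q$ is linear in $q$. This gives the formula for $\mathcal F$.

Each Schubert cell $C_w$ has a nowhere vanishing top form $\kappa_w$, unique up to a scalar. We ignore such scalars. An element $b\in\mathsf B$ acts by $b^*\kappa_w=b^{\varrho-w\varrho}\kappa_w$. The form $\delta^{-2\varrho}du$ is $U'$-invariant, so (3.2) gives $\mathrm{vol}=\delta^\varrho\kappa_\sigma$ on $\Omega_0$.

If $s_iw>w$, then $(z,x)\mapsto x_i(z)\dot s_ix$ is an isomorphism $\mathbb A^1\times C_w\to C_{s_iw}$. By (3.3), the map $(a,x)\mapsto y_i(-a)x$ pulls $\kappa_{s_iw}$ back to
$$a^{\langle\alpha_i,\varrho-w\varrho\rangle}\,d(-1/a)\wedge\kappa_w=a^{-\langle w^{-1}\alpha_i,\varrho\rangle}\,\frac{da}a\wedge\kappa_w .$$
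By induction, $\kappa_\sigma$ pulls back to $\delta^{-\varrho}\bigwedge_k da_k/a_k$. This proves the formula for $\mathrm{vol}$. The chart is dominant and is graded with $\deg a_k=1$, so $\mathrm{vol}$ has degree $0$. ∎

Termwise Gamma integration in this chart gives a solution of the Gauss–Manin system. Let $e$ denote the identity coset in $W/W_P$.

**Lemma 6.** *There is an $\widetilde S$-linear map $\ell:\widetilde{\mathcal B}\to\widetilde K$ such that*
$$\ell[\mathrm{vol}]=1+O(q),\qquad \ell\nabla_i=(\hbar\theta_i-\omega_i)\ell,\qquad \ell\circ\mathbb S_\lambda=q^\lambda\gamma_{e,\lambda}\,\tau_\lambda\circ\ell .$$

*Proof.* Define an $S$-linear map $\mathcal I:S[a^{\pm1}]\to K$ by $\mathcal I(a^n)=\prod_k[-\beta_k]_{n_k}$. By the definition of $[x]_n$, it kills the image of each operator $\hbar a_k\partial_{a_k}+a_k+\beta_k$. Put
$$\ell[f\,\mathrm{vol}]=\mathcal I\Big(f(u(a),t)\,\exp\big(\hbar^{-1}\textstyle\sum_iq_iP_i\big)\Big),$$
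where the exponential is expanded in $q$.

By Lemma 5, in the chart we have
$$\mathcal E=\prod_{i\in J}q_i^{-\omega_i/\hbar}\cdot\exp\big(\hbar^{-1}\textstyle\sum_iq_iP_i\big)\cdot\prod_ke^{a_k/\hbar}a_k^{\beta_k/\hbar}.$$
So $\ell$ kills the image of $\mathcal E^{-1}\circ\hbar d\circ\mathcal E$ and satisfies the first two identities.

For the third, note that $\delta^{-\lambda}=a^n$ with $n_k=-\langle\beta_k,\lambda\rangle$. Then (2.2) gives $\mathcal I(a^n\tau_\lambda f)=\gamma_{e,\lambda}\,\tau_\lambda\mathcal I(f)$. ∎

## 4. A Whittaker lattice

We now construct a $G/P$-connection $M$ with an action of $W$. Section 5 identifies $M[q^{-1}]$ with $\mathcal B$.

Let $\mathcal U=U_\hbar(\mathfrak g)$ be the enveloping algebra with relations $xy-yx=\hbar[x,y]$. Grade it by giving $\hbar$ and $\mathfrak t^\vee$ degree $1$, and a root vector of height $k$ degree $k+1$. Let $\mathcal Z$ and $\mathcal Z_{\mathfrak l}$ be the centres of $\mathcal U$ and $U_\hbar(\mathfrak l)$.

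For $z$ in either centre, let $z_T\in U_\hbar(\mathfrak t^\vee)$ be its projection modulo $\mathfrak n\,\mathcal U$. The map $z\mapsto z_T(h+\hbar\varrho)$ gives the Harish-Chandra isomorphisms
$$\mathcal Z\cong S^W,\qquad \mathcal Z_{\mathfrak l}\cong S^{W_{\mathfrak l}},\qquad\text{where } W_{\mathfrak l}=w_0W_Pw_0 .$$
We use the same $\varrho$ for both, which is allowed because $\varrho-\varrho_{\mathfrak l}$ is $W_{\mathfrak l}$-invariant. The projection $\mathcal Z\to\mathcal Z_{\mathfrak l}$ modulo $\mathfrak r\,\mathcal U$ then becomes the inclusion.

Define the modules
$$\mathcal G=\mathcal U\Big/\sum_{x\in\mathfrak n_-}\mathcal U(x-\chi(x)),\qquad \mathcal G_{\mathfrak l}=U_\hbar(\mathfrak l)\Big/\sum_{x\in\mathfrak v}U_\hbar(\mathfrak l)(x-\chi(x)).$$
Also define
$$Y=S\otimes\mathcal O(U_-)\,\psi,\qquad \psi(ub)=e^{-\chi(u)/\hbar}\,b^{-h/\hbar-\varrho}\quad(u\in U_-,\ b\in\mathsf B).$$
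We grade $\mathcal O(U_-)$ by height and put $\deg\psi=0$. The algebra $\mathcal U$ acts on $Y$, $S$-linearly and homogeneously, by $(xy)(g)=\hbar\frac d{ds}\big|_{0}\,y(e^{-sx}g)$. Note that the action of $\mathfrak t^\vee\subset\mathcal U$ differs from that of $\mathfrak t^\vee\subset S$.

This action has three basic properties.

- For $x\in\mathfrak n_-$, we have $x\psi=\chi(x)\psi$.
- The centre $\mathcal Z$ acts through $\mathcal Z\cong S^W\subset S$. Indeed $(zy)(1)=z_T(h+\hbar\varrho)\,y(1)$, and $z$ commutes with left translations.
- Modulo $\hbar$, an element $x\in\mathfrak g$ acts as multiplication by the function $\langle\operatorname{Ad}^*(u)\xi_h,x\rangle$. Here $\xi_h\in\mathfrak g^*$ equals $\chi$ on $\mathfrak n_-$, $h$ on $\mathfrak t^\vee$, and $0$ on $\mathfrak n$.

The group $V$ acts on $\mathcal G$ and $\mathcal G_{\mathfrak l}$ by conjugation, and on $Y$ by left translation of the coefficient of $\psi$. In each case the derivative of the action is $x\mapsto(x-\chi(x))/\hbar$.

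**Kostant's slice theorem** [K, Theorem 1.2]. *Let $\Xi=\{\xi\in\mathfrak g^*:\xi|_{\mathfrak n_-}=\chi\}$. The coadjoint quotient map $\Xi\to(\mathfrak t^\vee)^*/W$ is a trivial $U_-$-torsor. The same holds for any reductive Lie algebra, in particular for $\mathfrak l$.*

The following consequences are essentially in [K].

**Lemma 7.** *The maps $S\otimes_{\mathcal Z}\mathcal G\to Y$, $f\otimes y\mapsto f\cdot y\psi$, and $\mathcal Z_{\mathfrak l}\to\mathcal G_{\mathfrak l}^V$ are isomorphisms.*

*Proof.* Both are maps of nonnegatively graded $\mathbb C[\hbar]$-modules with torsion-free target. By graded Nakayama, it suffices to check them modulo $\hbar$.

The first becomes pullback along
$$U_-\times(\mathfrak t^\vee)^*\to(\mathfrak t^\vee)^*\times_{(\mathfrak t^\vee)^*/W}\Xi,\qquad (u,h)\mapsto(h,\operatorname{Ad}^*(u)\xi_h).$$
This is an isomorphism, because $h\mapsto\xi_h$ is a section of the pulled-back torsor.

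For the second, $\mathcal G_{\mathfrak l}^V/\hbar\mathcal G_{\mathfrak l}^V$ embeds in $\mathcal O(\Xi_{\mathfrak l})^V$. By the slice theorem, $\mathcal Z_{\mathfrak l}/\hbar\mathcal Z_{\mathfrak l}$ maps isomorphically onto $\mathcal O(\Xi_{\mathfrak l})^V$. ∎

Define the twisted coinvariants
$$\overline Y=Y[q]\Big/\sum_{x\in\mathfrak r}(x-\chi'(x))\,Y[q],$$
and define $\overline{\mathcal G}$ in the same way. These modules are graded, because the root vector $\operatorname{Ad}(\dot\sigma)f_i$ $(i\in J)$ has height $\deg q_i-1$. The group $V$ acts on them, because it normalizes $\mathfrak r$ and fixes $\chi'$. Put
$$M=\overline Y^{\,V},\qquad \nabla_i=\hbar\theta_i-z_i,\qquad z_i=w_0\omega_i+\hbar\langle\omega_i,\varrho\rangle\in\mathcal Z_{\mathfrak l}\subset\mathcal U .$$
For a root vector $x\in\mathfrak r$, the commutator $[\nabla_i,x-\chi'(x)]$ is a multiple of $x-\chi'(x)$. So $\nabla_i$ acts on $\overline{\mathcal G}$ and $\overline Y$. It commutes with $V$ and $\mathcal Z$, and the $\nabla_i$ commute with one another.

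**Proposition 8.** *The module $\overline Y$ is free over $\mathbb C[\hbar,q]$, and $M$ is a $G/P$-connection in which $\psi$ lifts $1\in H$. The group $W$ acts on $M$, linearly over $\mathbb C[\hbar,q]$ and semilinearly over $S$. This action is graded, commutes with the $\nabla_i$, fixes $\psi$, and is trivial modulo $(h,\hbar)$.*

*Proof.* Apply PBW to $\mathfrak g=\mathfrak r\oplus(\mathfrak l\cap\operatorname{Lie}\mathsf B)\oplus\mathfrak n_-$. It shows that the natural $V$-equivariant map $\mathcal G_{\mathfrak l}[q]\to\overline{\mathcal G}$ is bijective. Recall that $S$ is free over $\mathcal Z=S^W$. So Lemma 7 gives
$$\overline Y=S\otimes_{\mathcal Z}\overline{\mathcal G},\qquad M=S\otimes_{\mathcal Z}\overline{\mathcal G}^{\,V},\qquad \overline{\mathcal G}^{\,V}\cong\mathcal Z_{\mathfrak l}[q],$$
where the last isomorphism is $\mathbb C[\hbar,q]$-linear. In particular, $\overline Y$ and $M$ are free over $\mathbb C[\hbar,q]$. Letting $W$ act on the factor $S$ gives an action with all the stated properties.

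At $q=0$, the character $\chi'$ vanishes on $\mathfrak r$. So $\mathcal Z$ acts on $\mathcal Z_{\mathfrak l}$ through the projection modulo $\mathfrak r\,\mathcal U$. Therefore
$$M/(q)M=S\otimes_{S^W}S^{W_{\mathfrak l}}\cong H .$$
The last isomorphism is Borel's presentation, given by $(f\otimes f')|_v=f\cdot vw_0(f')$.

The Harish-Chandra image of $z_i$ is $w_0\omega_i$. So $\nabla_i$ becomes multiplication by the class with restrictions $-v\omega_i$, which is $c_i$. Finally, $M$ is nonnegatively graded and free over $\mathbb C[q]$, and $M/(q)M$ is free over $S$. By graded Nakayama, $M$ is free over $S[q]$. ∎

The module $\overline Y/\hbar\overline Y$ is the coordinate ring of the scheme
$$\mathcal Y=\{(u,h,q):\ (\operatorname{Ad}^*(u)\xi_h)|_{\mathfrak r}=\chi'|_{\mathfrak r}\}.$$

**Lemma 9.** *Let $(u,h,q)\in\mathcal Y$ with all $q_i\ne0$. Then $u\in\Omega$. If moreover $h=0$ and all $q_i=1$, then $\delta(u)$ is central in $\mathsf G$.*

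*Proof.* The functional $\operatorname{Ad}^*(u)\xi_h$ equals $\chi=\chi'$ on $\mathfrak v$, so it equals $\chi'$ on all of $\operatorname{Lie}U'$. Hence $\operatorname{Ad}^*(\dot\sigma^{-1}u)\xi_h$ restricts to $\chi_q$ on $\mathfrak n_-$.

Write $\dot\sigma^{-1}u=u'\dot wb$ with $u'\in U_-$, $w\in W$ and $b\in\mathsf B$. Then $\operatorname{Ad}^*(\dot wb)\xi_h$ also restricts to $\chi_q$, so it is nonzero on every $f_i$. But it vanishes on $\operatorname{Ad}(\dot w)\mathfrak n$, which contains some $f_i$ unless $w=1$. So $w=1$ and $u\in\Omega$.

If $h=0$ and $q=1$, evaluating on $f_i$ gives $\alpha_i^\vee(\delta(u))=1$ for all $i\in I$. ∎

## 5. The Whittaker lattice is the Brieskorn lattice

**Proposition 10.** *There is a graded $S[q^{\pm1}]$-linear isomorphism $M[q^{-1}]\to\mathcal B$ that commutes with the $\nabla_i$ and sends $\psi$ to $[\mathrm{vol}]$.*

*Proof. Step 1: restriction to $\Omega$.* Let $Y_\Omega=S\otimes\mathcal O(\Omega)\psi$, and define $\overline{Y_\Omega}$ as before. Introduce a second Whittaker vector,
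$$\psi'=t^{-h/\hbar}\,e^{\chi_q(\nu)/\hbar}\,\delta^{h/\hbar-\varrho}.$$
The product $\psi\psi'$ has weight $-2\varrho$ under right translation by $\mathsf B$, so it is a top form. By (3.1) and (3.2),
$$\psi\psi'=\mathcal E\;dV\wedge\mathrm{vol}.$$
Thus multiplication by $\psi'$ identifies $Y_\Omega[q^{\pm1}]$ with $\mathcal E\cdot S\otimes\Omega^{\mathrm{top}}\big((\Omega\times Z)/Z\big)$.

For $x\in\mathfrak r$, we have $x\psi'=-\chi'(x)\psi'$. So $x-\chi'(x)$ becomes $-\hbar\mathcal L_x=-\hbar\,d\circ\iota_x$, where $x$ also denotes the vector field it generates. The vector fields of a basis of $\mathfrak r$ form a frame along the fibres of $\Omega=V\times\Omega_0\to V$. Their contractions with top forms therefore span exactly the forms of codegree one that are divisible by $dV$. Since $\mathcal E$ is $V$-invariant, we obtain
$$\overline{Y_\Omega}[q^{-1}]\cong\mathcal O(V)\otimes\mathcal B, \tag{5.1}$$
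with $V$ acting by translation on the first factor. So $\mathcal B=\overline{Y_\Omega}[q^{-1}]^V$, and $\psi$ corresponds to $[\mathrm{vol}]$. This identification is graded by Lemma 5.

Now consider the flow $(g,t)\mapsto(e^{s\,w_0\omega_i}g,\ te^{s\omega_i})$. As $w_0\omega_i=\sigma\omega_i$, it fixes $\chi_q(\nu)$ and $t^{-1}\delta$. So it multiplies $\psi'$ by $e^{-s\langle\omega_i,\varrho\rangle}$. Consequently $\nabla_i$ becomes $\hbar$ times the Lie derivative along this flow.

The flow commutes with $V$, preserves $\Omega_0\times Z$, and lifts the flow of $\theta_i$. Hence $\nabla_i$ corresponds to the Gauss–Manin operator.

*Step 2: the map $M[q^{-1}]\to\mathcal B$ is injective.* Define $\Theta(f\psi)=\delta^\varrho\,\tau_{-\varrho}(f)\,\psi$ on $Y_\Omega$. On the top forms of Step 1, this is the substitution $\tau_{-\varrho}$ followed by multiplication by $q^\varrho$. So $\Theta$ commutes with $V$ and with the operators $x-\chi'(x)$, and it induces $q^\varrho\,\mathbb S_{-\varrho}$ on $\mathcal B$.

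Moreover $\Theta Y\subset Y$ and $Y_\Omega=\bigcup_n\Theta^{-n}Y$. Coinvariants and $V$-invariants commute with direct limits, so
$$\mathcal B=\varinjlim\big(M[q^{-1}]\xrightarrow{\ \Theta\ }M[q^{-1}]\xrightarrow{\ \Theta\ }\cdots\big). \tag{5.2}$$

Modulo $\hbar$, the operator $\Theta$ on $\overline Y[q^{-1}]$ is multiplication by $\delta^\varrho$. This is a unit by Lemma 9. Since $\overline Y[q^{-1}]$ is free over $\mathbb C[\hbar]$, it follows that $\Theta$ is injective on $\overline Y[q^{-1}]$, and hence on $M[q^{-1}]$. By (5.2), $M[q^{-1}]$ embeds in $\mathcal B$.

*Step 3: the map is surjective.* By (5.2), it suffices to show that $\mathbb S_{-\varrho}=q^{-\varrho}\Theta$ is bijective on $\widetilde M$. In a homogeneous basis of $M$, write
$$\mathbb S_{-\varrho}=\Sigma\circ\tau_{-\varrho},\qquad \nabla_i=\hbar\theta_i+A^{(i)}.$$
By Step 2, $\det\Sigma\neq0$, and it has degree $0$.

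The trace of $A^{(i)}$ has degree $1$, so it does not involve $q$. It therefore equals $-\sum_vv\omega_i$, which is $W$-invariant and hence zero. As $\mathbb S_{-\varrho}$ commutes with $\nabla_i$,
$$\hbar\theta_i\Sigma=\Sigma\,\tau_{-\varrho}(A^{(i)})-A^{(i)}\Sigma .$$
Multiplying by $\Sigma^{-1}$ and taking traces gives $\theta_i\det\Sigma=0$. So $\det\Sigma$ is a nonzero element of $S$ of degree $0$, that is, a nonzero constant. ∎

We can now transfer all the operators $\mathbb S_\lambda$ from $\widetilde{\mathcal B}$ to $\widetilde M$.

**Proposition 11.** *These operators form a shift structure on $M$.*

*Proof.* We first show that $w\,\mathbb S_\lambda w^{-1}=\mathbb S_{w\lambda}$ for $w\in W$. The operator $C=w\,\mathbb S_\lambda w^{-1}\mathbb S_{-w\lambda}$ is $\widetilde S$-linear, has degree $0$, and commutes with the $\nabla_i$. By Lemma 2(b), $\ell_vC=k_v\ell_v$ for some $k_v\in K$.

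Hence the characteristic polynomial of $C$ is $\prod_v(x-k_v)$. Its coefficients lie in $K\cap\widetilde S=S$ and have degree $0$, so they are constants. We may therefore compute it on the fibre at $h=\hbar=0$, $q_i^{1/m}=1$.

On this fibre $w$ acts trivially, so $C$ is multiplication by $\delta^{w\lambda-\lambda}$. The character $w\lambda-\lambda\in Q^\vee$ is trivial on the centre of $\mathsf G$. By Lemma 9, $\delta^{w\lambda-\lambda}-1$ is nilpotent on the corresponding fibre of $\mathcal Y$. By (5.1), $C$ is unipotent on the fibre of $\mathcal B$. So all $k_v$ equal $1$, and $C=1$.

Now let $\ell$ be the functional of Lemma 6. The map $w\circ\ell\circ w^{-1}$ is $\widetilde S$-linear, satisfies the equations of Lemma 2(b) for $v=wW_P$, and sends $\psi$ to $1+O(q)$. So it equals $\ell_v$. Therefore
$$\ell_v\circ\mathbb S_\lambda=w\circ\ell\circ\mathbb S_{w^{-1}\lambda}\circ w^{-1}=q^{w^{-1}\lambda}\,w(\gamma_{e,w^{-1}\lambda})\;\tau_\lambda\circ\ell_v .$$
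Since $w(\gamma_{e,w^{-1}\lambda})=\gamma_{v,\lambda}$, this is (2.3). ∎

## 6. Proof of Theorem 1

By Propositions 3, 8 and 11, Theorem 4 applies to $M$ and $\mathcal A$. It gives an isomorphism $M\cong\mathcal A$. Invert $q$ and use Proposition 10 to obtain
$$\Phi:\mathcal B\xrightarrow{\ \sim\ }\mathcal A[q^{-1}].$$
This map satisfies (1), (2), (5) and (6). The degree-zero part of $\mathcal A$ is $\mathbb C\cdot1$, and the isomorphism $M\cong\mathcal A$ is the identity modulo $(q)$. This gives (3).

**Property (4).** Put $r=|W/W_P|$. Modulo $\hbar$, the operator $\nabla=\sum_i\nabla_i$ is multiplication by an element $j\in\mathrm{Jac}$ on the B-side, and is $c\,\star$ on the A-side. So $\Phi(j^k)=c^{\star k}$ for all $k\ge0$.

The classes $1,c,\dots,c^{\star(r-1)}$ are linearly independent, because at $q=0$ their restrictions to the fixed points form a Vandermonde matrix. So the powers of $j$ span $\mathrm{Jac}$ over the fraction field of $\mathbb C[h,q]$, and $\Phi$ is multiplicative over that field. Both rings are free over $\mathbb C[h,q^{\pm1}]$, so (4) follows.

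**Uniqueness.** Choose $\lambda\in Q^\vee$ such that the integers $n_v=\langle v\varpi,\lambda\rangle$ are distinct. By (2.3),
$$\ell_v(\mathbb S_{k\lambda}[\mathrm{vol}])=q^{kv^{-1}\lambda}\big(\gamma_{v,k\lambda}+O(q)\big),$$
which has total order exactly $kn_v$ in $q$. Form the $r\times r$ matrix of these series, with $0\le k<r$. By the rearrangement inequality, exactly one term in the expansion of its determinant has minimal order. So the determinant is nonzero.

Hence the elements $\mathbb S_{k\lambda}[\mathrm{vol}]$ form a basis of $\mathcal B$ over the fraction field of $S[q]$. A linear map satisfying (3) and (5) sends them to $\mathbb S_{k\lambda}(1)$. Since $\mathcal A[q^{-1}]$ is torsion-free, such a map equals $\Phi$. ∎

In particular, $\Phi$ is the same isomorphism as the one constructed in [C1].
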